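# The Approximation Threshold of the Multilevel Critical Node Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Multilevel Critical Node problem (MCN), a defender who removes vertices of a graph alternates with an attacker who infects them. With three levels, the game is already $\Sigma_3^p$-complete. We determine how well it can be played in polynomial time on undirected graphs with unit costs, for any number of levels, when the defender may exceed her budgets. With budgets enlarged by a polylogarithmic factor, a randomized polynomial time algorithm finds a strategy whose loss is at most $e/(e-1)+\varepsilon$ times the optimum. Neither factor depends on the number of levels. Achieving $e/(e-1)-\varepsilon$ is PSPACE-hard, even with budgets enlarged by $n^{1/2-\varepsilon}$. We also show that some enlargement is necessary, and that a polylogarithmic one does not suffice on directed graphs.

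## 1 Introduction

**Multilevel Critical Node.** The defense of a network against a contagion combines prevention with reaction. The MCN of Baggio et al. [1] models both through three moves: vaccination, attack and protection. We study this game with any number $T$ of attacks, in line with the multilevel budgeted problems of [2].

Let $G=(V,E)$ be a graph with $n$ vertices and non-negative integer benefits $b_v$. The players alternately select sets of vertices
$$D_0,\ I_1,\ D_1,\ \dots,\ I_T,\ D_T,\qquad |D_t|\le\Omega_t,\quad |I_t|\le\Phi_t,$$
where $\Omega_t\ge0$ and $1\le\Phi_t\le n$. The defender selects the sets $D_t$, and the attacker the sets $I_t$. A vertex is *removed* if the defender selects it first, and *attacked* if the attacker does. Selecting it again has no effect. At the end, every vertex reachable from an attacked vertex through non-removed vertices is *infected*.

The *loss* is the total benefit of the infected vertices. The defender minimizes it and the attacker maximizes it. The case $T=1$ with unit benefits is the original MCN.

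Let $\mathrm{val}_\alpha$ be the value of the game when every $\Omega_t$ is multiplied by $\alpha\ge 1$. The attacker's budgets are never changed. An *$(\alpha,\rho)$-strategy* uses budgets $\alpha\Omega_t$ and loses at most $\rho\cdot\mathrm{val}_1$ against every attacker. The associated decision problem is:

> **Gap-MCN$(\alpha,\rho)$**
>
> INSTANCE: A game as above and a number $K$, such that $\mathrm{val}_1\le K$ or $\mathrm{val}_\alpha>\rho K$.
>
> QUESTION: Is $\mathrm{val}_1\le K$?

**Contributions.** Nabli, Carvalho and Hosteins [3] located MCN and its subgames in the polynomial hierarchy, and pointed to heuristics and new solution concepts as ways forward. This raises the question of what an efficient defender can guarantee. Our main result is a sharp threshold.

**Theorem 1.1.** *Fix $0<\varepsilon<1/2$, and consider undirected graphs with $T$ part of the input.*

1. *A randomized polynomial time algorithm computes, with probability at least $2/3$, an $\big(O(\varepsilon^{-3}\log^3n),\ \frac e{e-1}+\varepsilon\big)$-strategy that can be played in polynomial time. It also decides the corresponding gap problem.*
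2. *Gap-MCN$\big(n^{1/2-\varepsilon},\ \frac e{e-1}-\varepsilon\big)$ is PSPACE-complete, even on bipartite graphs with unit benefits.*

Thus the complexity jumps from randomized polynomial time to PSPACE-completeness at a single constant. Table 1 lists our results. The algorithm allows arbitrary benefits, but needs unit costs. Vertex costs that vary between levels remain open.

| Budget factor $\alpha$ | Loss factor $\rho$ | Undirected, $T=1$ | Undirected, any $T$ |
|---|---|---|---|
| $1$ | $n^{1-\varepsilon}$ | coNP-hard | coNP-hard |
| $n^{1/2-\varepsilon}$ | $\frac e{e-1}-\varepsilon$ | coNP-hard | **PSPACE-complete** |
| $O(\log^3 n)$ | $\frac e{e-1}+\varepsilon$ | Randomized polynomial | **Randomized polynomial** |

*Table 1: Complexity of Gap-MCN. On directed graphs, computing a strategy with constant $\rho$ is hard even for $\alpha=2^{\log^{1-\varepsilon}n}$.*

**Paper Organization.** Section 2 discusses earlier work. Section 3 gives two simple lower bounds for three levels. Section 4 proves PSPACE-completeness, and Section 5 treats directed graphs. Section 6 presents the algorithm and can be read independently.

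## 2 Related literature

**Defender-Attacker-Defender.** The weighted MCN is $\Sigma_3^p$-complete [3], and Boggio Tomasaz et al. [4] extended this to unit weights. Grüne et al. [5] give general completeness theorems for protection-interdiction games, including PSPACE-completeness for unboundedly many rounds. These results concern exact solutions. An exact method [1] and learned heuristics [2] are available for MCN. We know of no earlier approximation guarantee for it, even with three levels.

**Interdiction and robust covering.** The protection stage alone is an unbalanced cut problem, for which Hayrapetyan et al. [6] gave bicriteria algorithms. Approximation algorithms exist for some bilevel problems with an NP-hard follower [7, 8], and for two-stage robust covering [9]. Gupta, Nagarajan and Vazirani [10] study a different multistage model, with a single total cost and shrinking uncertainty. Their guarantee for minimum cut is logarithmic.

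Our algorithm adapts the continuous greedy method and the Poisson argument of Calinescu et al. [11]. Its rounding uses expander decomposition and region growing in the style of Leighton and Rao [12].

**Hardness of approximation.** Feige [13] established the threshold $1-1/e$ for maximum coverage. Condon et al. [14] introduced probabilistically checkable debates and used them to prove PSPACE-hardness of approximation for games. Hirahara and Ohsaka [15] obtained an optimal PSPACE-hardness factor for a reconfiguration problem.

Our reduction combines the arithmetization of Shamir and Shen [16], the parallel repetition technique of Feige and Kilian [17], and a sequential version of Feige's partition systems. Re-encoding the history in every round goes back to [14]. We use PCPs of proximity [18] to decode values, as in [19].

## 3 Undirected graphs: the trilevel case

Here $T=1$, $\Omega_0=0$ and all benefits equal 1. We first explain why extra budget is needed.

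**Theorem 3.1.** *For every $\varepsilon>0$, Gap-MCN$(1,n^{1-\varepsilon})$ is coNP-hard, even with maximum degree 4.*

*Proof.* It is NP-complete to decide whether a cubic graph has an independent set of size $k$. Subdivide each edge once, and then attach a path of $M$ new vertices to every vertex. Original vertices have degree 4, and all others have degree at most 3. Set $\Phi_1=k$ and $\Omega_1=4k-1$.

If there is no such independent set, every attack has at most $4k-1$ neighbors, so $\mathrm{val}_1\le k$. Otherwise, attacking the independent set exposes $4k$ disjoint paths with at least $M$ vertices each. One of them is unprotected, so $\mathrm{val}_1\ge M$. Take $M$ to be a sufficiently large polynomial. ∎

**Theorem 3.2.** *For every $0<\varepsilon<1/2$, Gap-MCN$(n^{1-\varepsilon},\frac e{e-1}-\varepsilon)$ is coNP-hard.*

*Proof.* For every $\delta>0$, it is NP-hard to distinguish set systems in which $k$ sets cover the universe from those in which any $k$ sets cover at most a fraction $1-1/e+\delta$ [13]. Take the incidence graph, with a large polynomial number of copies of each element. Let $\Phi_1=k$, and let $\Omega_1$ be the number of sets.

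In the first case $\mathrm{val}_\alpha=(1-o(1))n$. In the second, removing all non-attacked sets gives $\mathrm{val}_1\le(1-1/e+\delta+o(1))n$. ∎

## 4 Undirected graphs: the general case

We prove Theorem 1.1(2) by reduction from the standard PSPACE-complete problem.

> **Quantified Satisfiability**
>
> INSTANCE: A fully quantified Boolean formula $\varphi$ with $\nu$ variables.
>
> QUESTION: Is $\varphi$ true?

The attacker will play an interactive proof that $\varphi$ is true, choosing the challenges himself. In each round, he writes an encoding of the entire history. To infect noticeably more than a fraction $1-1/e$ of the graph, he needs a valid history that is consistent with a constant fraction of his earlier moves. If $\varphi$ is false, the defender prevents this by forbidding a few challenges. If $\varphi$ is true, even her enlarged budget cannot forbid them all.

### 4.1 The protocol

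Let $\mathbb F$ be a prime field. Arithmetization with degree reduction [16] gives polynomials $f_0,\dots,f_\ell:\mathbb F^\nu\to\mathbb F$ of total degree at most $d$, with $\ell,d$ polynomial in $|\varphi|$, such that:

- $f_0$ is the constant truth value of $\varphi$;
- $f_\ell$ can be evaluated in polynomial time;
- $f_{i-1}(x)=\mathrm{op}_i\big(x,f_i(x^0),f_i(x^1)\big)$, where $\mathrm{op}_i$ is computable in polynomial time, and $x^0,x^1$ are obtained by setting one coordinate, depending on $i$, to 0 and 1.

Put $\Delta=2Td$ and assume $|\mathbb F|>\Delta$. A *history* of length $t\in[T]$ is a sequence $H=(r_1,g_1,\dots,r_t,g_t)$. Each $r_t\in\mathbb F$ is a *challenge*. Each $g_t$ consists of univariate polynomials $g_{t,1},\dots,g_{t,\ell}$ of degree at most $\Delta$. We write $H|t'$ for the prefix of length $t'$.

An *$i$-claim* is a pair $(x,y)$ asserting that $f_i(x)=y$. We define claims and curves $\chi_{t,i}:\mathbb F\to\mathbb F^\nu$ by induction on $t$. The only 0-claim at time $t$ is $(\mathbf 0,1)$. For $i\ge1$, the $i$-claims at time $t$ are
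$$\big(\chi_{t',i}(r_t),\ g_{t',i}(r_t)\big),\qquad t'<t.$$
Thus each challenge is applied to *all* earlier messages. The curve $\chi_{t,i}$ is obtained by interpolation and has degree less than $2T$. It satisfies $\chi_{t,i}(2a-1)=x^0$ and $\chi_{t,i}(2a)=x^1$ for the $a$-th $(i-1)$-claim $(x,y)$ at time $t$. If there are no such claims, it is zero.

A history is *valid* if, at each of its times $t$, we have $g_{t,\ell}=f_\ell\circ\chi_{t,\ell}$ and, for every $i\in[\ell]$, each claim as above satisfies
$$y=\mathrm{op}_i\big(x,g_{t,i}(2a-1),g_{t,i}(2a)\big).$$
Validity can be checked in time polynomial in $|\varphi|$, $T$ and $\log|\mathbb F|$. If $\varphi$ is true, the *honest* messages $g_{t,i}=f_i\circ\chi_{t,i}$ give a valid history for all challenges.

**Lemma 4.1.** *Suppose that $\varphi$ is false. Every valid history $H$ has a rank in $[\ell]$ and a set of at most $\Delta$ lucky challenges with the following property. A valid proper extension of $H$ whose last challenge is not lucky for $H$ has larger rank than $H$.*

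*Proof.* Call $g_{t,i}$ *wrong* if it differs from $f_i\circ\chi_{t,i}$. In a valid history, a false $(i-1)$-claim at time $t$ forces $g_{t,i}$ to be wrong. Hence $g_{t,1}$ is wrong, whereas $g_{t,\ell}$ is not.

For $H$ of length $t$, let its rank $i<\ell$ be the largest index for which $g_{t,i}$ is wrong. Its lucky challenges are the roots of $g_{t,i}-f_i\circ\chi_{t,i}$. Any other challenge at a later time creates a false $i$-claim, and therefore a wrong polynomial of index $i+1$ at that time. ∎

### 4.2 Two probabilistic lemmas

The first lemma is a list-decoding form of the argument of Feige and Kilian [17]. It says that predictable answers come from a short list of global assignments.

**Lemma 4.2.** *For all $\eta\in(0,1)$ and $w\ge1$ there are integers $J<k$ with the following property.*

*Let $\xi_1,\dots,\xi_k$ be i.i.d. slots from a finite set, each determining a list of $w$ Boolean variables. Let $a(\kappa,\pi)$, for $\kappa\in[k]$ and $\pi\in[w]$, be random bits arbitrarily correlated with the slots. Independently, draw distinct indices $\kappa_1,\dots,\kappa_J,\kappa_*$ and positions $\pi_1,\dots,\pi_J$ uniformly. Let $x_i$ be the variable in position $\pi_i$ of $\xi_{\kappa_i}$, and put $a_i=a(\kappa_i,\pi_i)$. Consider a guess computed from $x_1,\dots,x_J$, $\xi_{\kappa_*}$ and independent randomness.*

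*There is a list $\mathcal L$ of at most $1/\eta$ assignments, determined by $\kappa_*,\kappa_1,x_1,\dots,\kappa_J,x_J$, such that*
$$\Pr\big[\text{the guess is }(a_1,\dots,a_J),\text{ and no member of }\mathcal L\text{ agrees with }a(\kappa_*,\cdot)\text{ on }\xi_{\kappa_*}\big]\le3\eta.$$

*Proof.* Put $U_i=(\kappa_1,x_1,\dots,\kappa_i,x_i)$, $A_i=(a_1,\dots,a_i)$ and $P_i(a)=\Pr[A_i=a\mid U_i]$. Let $W_i$ consist of $\kappa_{i+1},\dots,\kappa_J,\kappa_*$, the slots with these indices, and $\pi_{i+1},\dots,\pi_J$.

Given $U_i$, the slots outside $\kappa_1,\dots,\kappa_i$ are independent. Their mutual information with $A_i$, summed over disjoint groups of slots, is therefore at most the entropy of $A_i$, which is at most $J$. Since $W_i$ reveals a uniformly random group of at most $J+1$ slots,
$$I(A_i;W_i\mid U_i)\le\frac{J}{\lfloor(k-J)/(J+1)\rfloor}=:\tau^2.$$
By Pinsker's inequality, $A_i$ and $W_i$ are independent given $U_i$ up to total variation distance $\tau$, on average over $U_i$. Choose $J\ge2w/\eta^2$, and then $k$ so that $\tau\le\eta^2/(4w)$.

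Let $F_{U_i,a,\kappa}(x)$ be the more likely value of $a_{i+1}$ given $U_{i+1}=(U_i,\kappa,x)$ and $A_i=a$, with ties and null events resolved arbitrarily. Define
$$c_i=\mathbb E\,P_i(A_i),\qquad \mathrm{err}_i=\mathbb E\big[P_i(A_i)\,\mathbf 1\{a_{i+1}\ne F_{U_i,A_i,\kappa_{i+1}}(x_{i+1})\}\big].$$
Let $p_a\ge p'_a$ be the two numbers $P_{i+1}(a0)$ and $P_{i+1}(a1)$. Near independence gives $\mathbb E\sum_a|p_a+p'_a-P_i(a)|\le2\tau$. Hence
$$c_{i+1}=\mathbb E\sum_a(p_a^2+p_a'^2)\le\mathbb E\sum_a(p_a+p'_a)p_a\le\mathbb E\sum_aP_i(a)p_a+2\tau=c_i-\mathrm{err}_i+2\tau.$$
As $c_0=1$, some $i<J$ has $\mathrm{err}_i\le1/J+2\tau\le\eta^2/w$. Fix this $i$, and take
$$\mathcal L=\{F_{U_i,a,\kappa_*}:P_i(a)\ge\eta\}.$$

The guess is a randomized function of $(U_i,W_i)$. So the probability that it is correct while $P_i(A_i)<\eta$ is at most $\eta+\tau$.

Finally, $\kappa_*$ and $\kappa_{i+1}$ are interchangeable given $(U_i,A_i)$, and $\pi_{i+1}$ is uniform. So the probability that $P_i(A_i)\ge\eta$ while $a(\kappa_*,\cdot)$ disagrees somewhere with $F_{U_i,A_i,\kappa_*}$ is at most $w\cdot\mathrm{err}_i/\eta\le\eta$. ∎

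The second lemma provides the covering gadget. Let $m=s^2$ with $s\ge3$, and consider words of length $1,\dots,m$ over a finite alphabet. Each word of length $j$ gets an independent coin, showing heads with probability $1/(m-j+1)$. A word is *selected* if its coin shows heads and the coins of all its proper prefixes show tails.

Each word is selected with probability $1/m$. Each word of length $m$ has exactly one selected prefix, possibly itself. A *chain* is a sequence of three words, each a proper prefix of the next.

**Lemma 4.3.** *If a set $W$ of words contains no chain, the probability that none of its words is selected is at least $\exp\big(-\frac{s+1}{s-2}\cdot\frac{|W|}m\big)$.*

*Proof.* Truncate the words of $W$ to length at most $m-s+1$. For each resulting word $v$, let $p_v$ be the probability that a word of $W$ with truncation $v$ is selected. Then $\sum_vp_v\le|W|/m$. Also $p_v\le s/m=1/s$, since $s/m$ is the probability that the first $m-s$ prefixes of a word show tails.

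Let $X_v$ be the event that a word of $W$ with truncation $v$ would be selected if all proper prefixes of $v$ showed tails. Let $E_v$ be the event that $X_v$ holds and all proper prefixes of $v$ *outside $W$* show tails. If no $E_v$ holds, no word of $W$ is selected.

At most one proper prefix of $v$ lies in $W$, and it shows tails with probability at least $s/(s+1)$. Thus $\Pr[E_v]\le(1+1/s)p_v\le2/s$.

The events $X_v$, together with the tails events of the words outside $W$ of length at most $m-s$, are mutually independent. Every $E_v$ is increasing in them. Harris's inequality gives
$$\Pr[\text{no }E_v]\ge\prod_v(1-\Pr[E_v]).$$
Now use $1-x\ge\exp(-xs/(s-2))$ for $0\le x\le2/s$. ∎

### 4.3 The reduction

Fix a small $\delta>0$. Choose $s$ with $\exp(-\frac{s+1}{s-2})\ge1/e-\delta$, and set
$$m=s^2,\quad B=\lceil m/\delta\rceil,\quad \eta=\frac{\delta}{5m^3B^3},\quad\theta=\frac{\eta^2}3,\quad T=m\lceil\ell/\theta^2\rceil.$$
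All of these except $T$ are constants. The graph has one *layer* for each $t\in[T]$. The layers are divided into $m$ consecutive *eras* of equal size.

Represent histories and field elements by bit strings of a common length. Let $\mathrm{Enc}$ be an explicit binary linear code of polynomial length and relative distance at least $1/4$. Reading a constant number of random coordinates of $\mathrm{Enc}$ gives hash functions $h_\sigma$ with polynomially many seeds, a range $\Sigma$ of constant size, and collision probability at most $\theta^2/5$.

We use PCPs of proximity in the following form.

**Theorem 4.4** ([18])**.** *Fix $\lambda>0$. From a Boolean circuit $C$, one can construct in polynomial time a non-adaptive verifier that uses $O(\log|C|)$ random bits and reads $O(1)$ bits of an input $y$ and of a proof of polynomial length. If $C(y)=1$, some proof is always accepted. If $y$ has relative distance at least $1/8$ from every string accepted by $C$, every proof is accepted with probability at most $\lambda$.*

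We take $\lambda=\eta^2/|\Sigma|^{2m}$.

**Variables.** A *request* of era $i$ is a triple $(t_i,\sigma_i,\sigma'_i)$, consisting of a layer of that era and two seeds. It assigns to a history $H$ of length at least $t_i$ the *fingerprint*
$$\big(h_{\sigma'_i}(r_{t_i}),\ h_{\sigma_i}(H|t_i)\big)\in\Sigma^2.$$
Let $t$ be a layer of era $j$. Let $\omega$ contain one request from each earlier era, and let $c\in(\Sigma^2)^{j-1}$. The circuit $C_{t,\omega,c}$ accepts exactly the encodings of valid histories of length $t$ whose fingerprints under $\omega$ are $c$.

The *variables* of layer $t$ are the bits of one common input $y$ and of one proof for each pair $(\omega,c)$. By padding, all verifiers use the same number of random bits.

**Slots and probes.** We define two distributions by induction on the era $j$.

- A *slot* of a layer $t$ in era $j$ consists of independent probes $p_1,\dots,p_{j-1}$ of the earlier eras, and a uniform random string for the verifiers. Let $\omega$ be the requests in these probes. The *scope* of the slot lists, for all $c$, the variables read on this random string by the verifier of $C_{t,\omega,c}$. Pad all scopes to a constant length $w$, and take $J,k$ from Lemma 4.2.
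- A *probe* of era $j$ consists of a uniform request $(t,\sigma,\sigma')$ and $J$ variables of layer $t$. Each variable is a uniform entry of the scope of an independent slot of layer $t$.

The constant $w$ does not depend on $J$ or $k$, so this is not circular.

A *reply* is an element of $\Theta=\Sigma^2\times\{0,1\}^J$, that is, a fingerprint and $J$ bits. A *view* of a slot specifies a bit for each entry of its scope and a predicted reply to each of its probes. We require that the verifier of $C_{t,\omega,c}$ accept these bits, where $c$ is the tuple of predicted fingerprints.

**Label vertices.** A *question* of layer $t$ consists of a uniform seed $\sigma$ and $k$ independent slots. Since $m,J,k$ are constants, the probabilities of all questions have a common denominator $N$ of polynomial size. A question of probability $p$ receives $pN$ copies, called *sites*. Every layer has $N$ sites.

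A *label* at a site consists of $r\in\mathbb F$, $u\in\Sigma$ and a view of each of its $k$ slots. We create a vertex for each label at each site. The labels of layer $t$ with first entry $r$ form the *block* $(t,r)$. Each block has $O(N)$ vertices.

**The test.** For $j=1,\dots,m$, perform the following stage.

1. Draw a uniform request $(t_j,\sigma_j,\sigma'_j)$ of era $j$. Draw indices and positions as in Lemma 4.2.
2. Draw $k$ independent slots of layer $t_j$, except that slot $\kappa_*$ uses the probes $p_1,\dots,p_{j-1}$ already produced.
3. Let $q_j$ be a uniform copy of the question formed by $\sigma_j$ and these slots.
4. Let $p_j$ consist of the request and the variables in positions $\pi_1,\dots,\pi_J$ of slots $\kappa_1,\dots,\kappa_J$.

The probe $p_j$ has the prescribed distribution and is independent of all earlier stages. Consequently, the $k$ slots are i.i.d. given $t_j$, and $q_j$ is uniform among the sites of era $j$. Notice that $\sigma'_j$ is independent of $q_j$.

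In this test, a label at $q_j$ gives a reply of its own: the fingerprint $(h_{\sigma'_j}(r),u)$ and its bits in the $J$ probed positions. Its *word* in $\Theta^j$ consists of the $j-1$ predictions in its view of slot $\kappa_*$, followed by its own reply.

**Element vertices.** Run the test and, independently, toss the coins of Lemma 4.3 over the alphabet $\Theta$. For each joint outcome of probability $p$, create $\lfloor Mp\rfloor$ *element vertices*, where $M=|\mathbb F|^2$. Join them to those labels at $q_1,\dots,q_m$ whose words are selected. There are no other edges.

**Budgets.** Set $\Phi_t=N$ and $\Omega_0=0$. For $0<t<T$, let $\Omega_t=\Omega$ be the largest block size multiplied by
$$N+\lceil2/\theta^2\rceil\,T(T+\Delta).$$
Let $\Omega_T$ be the number of label vertices.

The numbers $T$, $N$, $\Omega$ and the number of joint outcomes are bounded by some $Y=(|\varphi|\log|\mathbb F|)^{O(1)}$. We can therefore choose a prime $X=|\mathbb F|=|\varphi|^{\Theta(1)}$ with $Y^2\le X^\varepsilon$. There are at most $X^{1+\varepsilon}$ labels, and $n=(1+o(1))X^2$. The construction takes polynomial time.

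### 4.4 Complexity result

**Lemma 4.5.** *If $\varphi$ is true and $\alpha=n^{1/2-\varepsilon}$, then $\mathrm{val}_\alpha=(1-o(1))n$.*

*Proof.* Before the last attack, at most $\alpha T\Omega=O(X^{1-\varepsilon})<X$ vertices are removed. So in round $t$ the attacker can choose $r_t$ such that block $(t,r_t)$ is intact.

He extends his honest history to $H_t$ using this challenge. He assigns $\mathrm{Enc}(H_t)$ to the input variables of layer $t$, and correct proofs to all circuits accepting it. The honest reply to a probe consists of the true fingerprint and the assigned values of its variables.

At each site of layer $t$, he attacks the label with entries $r_t$ and $h_\sigma(H_t)$ whose views contain the assigned bits and the honest replies. These replies concern only earlier layers, so they are already determined.

In every test, the words of his $m$ labels are the $m$ prefixes of one word. One of them is selected. Hence every element vertex is adjacent to an attacked label. The defender removes at most $X+\alpha X^{1+\varepsilon}=o(n)$ vertices in total, and there are $o(n)$ labels. ∎

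From now on, suppose that $\varphi$ is false. The attacker may attack any vertices, in any order.

Call a valid history $H$ of length $t$ *present* if at least $\theta N$ sites of layer $t$ carry an attacked label beginning with $(r_t,h_\sigma(H))$, where $\sigma$ is the seed of the site. To *close* a block means to remove all its non-attacked vertices. After each attack but the last, the defender closes:

- every block in which a vertex has just been attacked;
- for every newly present history $H$, all blocks $(t',r)$ such that $r$ occurs as a challenge in $H$ or is lucky for $H$.

After the last attack, she closes all blocks.

**Lemma 4.6.** *This strategy respects the budgets. At the end, every valid history has at most $\ell/\theta$ present prefixes.*

*Proof.* Each block is attacked in at most one round, so it contains at most $N$ attacked labels. In one round, at most $1/\theta$ blocks receive $\theta N$ attacks or more.

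A block supports at most $2/\theta$ present histories. Indeed, each of them accounts for at least $\theta N$ pairs (site, $u$) among the attacked labels. Two distinct histories share at most $\theta^2N/5$ such pairs. If there were $\lceil2/\theta\rceil\le3/\theta$ histories, inclusion-exclusion would give at least $2N-\frac9{10}N>N$ pairs.

Thus at most $2/\theta^2$ histories become present per round. Each causes at most $T(T+\Delta)$ blocks to be closed, so the budget $\Omega$ suffices.

Now let $H|t$ and $H|t'$ be present, with $t<t'$. The longer one cannot become present in an earlier round than the shorter one, since block $(t,r_t)$ would then have been closed. If it becomes present in a later round, $r_{t'}$ is not lucky for $H|t$, so its rank is larger by Lemma 4.1. The present prefixes of $H$ therefore arise in at most $\ell$ rounds. They lie in different blocks, so each round contributes at most $1/\theta$ of them. ∎

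Fix any complete play against this strategy. Ignore for the moment the sites with more than $B$ attacked labels. Partition the other attacked labels into sets $\mathcal A_1,\dots,\mathcal A_B$, each with at most one label per site. All probabilities below are over the test.

**Lemma 4.7.** *Fix a set $\mathcal A_a$, an era $i$, and a valid history $H$ whose length lies in a later era. With probability at most $\eta^2$, $\mathcal A_a$ has a label at $q_i$ whose reply contains the fingerprint of $H$ under $(t_i,\sigma_i,\sigma'_i)$.*

*Proof.* There are three cases.

- The prefix $H|t_i$ is present. By Lemma 4.6, this has probability at most $(\ell/\theta)/(T/m)\le\theta$.
- It is not present, but the label begins with $(r_{t_i},h_{\sigma_i}(H|t_i))$. By the definition of presence, this has probability at most $\theta$.
- The label begins with some $r\ne r_{t_i}$ satisfying $h_{\sigma'_i}(r)=h_{\sigma'_i}(r_{t_i})$. Since $\sigma'_i$ is independent of $q_i$, this has probability at most $\theta^2/5$.

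The sum is at most $3\theta=\eta^2$. ∎

**Lemma 4.8.** *Let $W$ be the set of words of all attacked labels at $q_1,\dots,q_m$. Then $\mathbb E|W|\le m$, and $W$ contains a chain with probability at most $2\delta$.*

*Proof.* At most $TN$ labels are attacked, and each site occurs in the test with probability $m/(TN)$. The expected number of attacked labels in the test is thus at most $m$. In particular, the test meets an ignored site with probability at most $m/B\le\delta$.

Fix eras $i<j<l$ and sets $\mathcal A_a,\mathcal A_{a'},\mathcal A_{a''}$. We show that their respective labels at $q_i,q_j,q_l$ exist and form a chain with probability at most $5\eta$. A union bound then finishes the proof, since $5\eta m^3B^3=\delta$.

Condition on the request of stage $j$. Apply Lemma 4.2 to the bits of the middle label, using zeros if it does not exist. As the guess, take the $J$ bits in the $j$-th letter of the word of the last label, again using zeros if it does not exist. This guess depends only on $p_1,\dots,p_j$ and fresh randomness. It is admissible because slot $\kappa_*$ of stage $j$ contains $p_1,\dots,p_{j-1}$.

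A chain makes the guess correct. Apart from an event of probability $3\eta$, it therefore makes the view of slot $\kappa_*$ agree with some $F\in\mathcal L$. The list $\mathcal L$ is independent of stages $1,\dots,j-1$ and of the verifier's random string in slot $\kappa_*$. Condition on $\mathcal L$ and fix $F\in\mathcal L$.

At most one history $H$ has an encoding at relative distance less than $1/8$ from the input part of $F$. Call $c$ *incorrect* unless this $H$ exists and $C_{t_j,\omega,c}$ accepts $\mathrm{Enc}(H)$. By Theorem 4.4, the probability that the verifier for some incorrect $c$ accepts $F$ is at most $|\Sigma|^{2m}\lambda=\eta^2$.

Outside this event, a view agreeing with $F$ implies that $H$ is valid of length $t_j$ and that the view predicts its true fingerprints. A chain then requires the label at $q_i$ to reply with the fingerprint of $H$. By Lemma 4.7, this has probability at most $\eta^2$.

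Summing over $\mathcal L$ gives $3\eta+2\eta^2/\eta=5\eta$. ∎

*Proof of Theorem 1.1(2).* The game has polynomial length, so its value can be computed in polynomial space.

Suppose that $\varphi$ is false. After the defender's last move, only attacked vertices and the elements adjacent to attacked labels are infected. By Lemmas 4.3 and 4.8 and Jensen's inequality, the probability that no word of $W$ is selected is at least
$$\mathbb E\exp\Big(-\frac{s+1}{s-2}\cdot\frac{|W|}m\Big)-2\delta\ \ge\ \frac1e-3\delta.$$
Hence, for large instances,
$$\mathrm{val}_1\le TN+(1-1/e+3\delta)M\le(1-1/e+4\delta)n=:K.$$
If $\varphi$ is true, Lemma 4.5 gives $\mathrm{val}_\alpha>(\frac e{e-1}-\varepsilon)K$, provided that $\delta$ is small enough. As PSPACE is closed under complement, the theorem follows. ∎

**Remark 4.9.** A deterministic polynomial time $(n^{1/2-\varepsilon},\frac e{e-1}-\varepsilon)$-strategy would imply NP = PSPACE. Indeed, a No instance would be certified by a sequence of attacks that makes the strategy lose more than $\rho K$.

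The reduction also explains why we measure the loss rather than the saved benefit.

**Corollary 4.10.** *Fix an integer $c\ge3$. It is PSPACE-hard to distinguish instances where the defender can save $n/3$ vertices from instances where she saves at most $n^{2/c}$, even with budgets multiplied by $n^{1/(2c)}$.*

*Proof.* Take $M=X^c$, $Y^2\le X^{1/4}$ and $\delta<1/200$. If $\varphi$ is false, the defender saves at least $(1/e-4\delta)n>n/3$ vertices. If it is true, we still have $\alpha T\Omega<X$, so only labels and removed vertices are saved. There are $O(X^{7/4})$ of these. ∎

## 5 Directed graphs

Here the infection follows the direction of the arcs. We show that even the Vaccination-Attack subgame has no guarantee like that of Theorem 1.1(1).

> **Directed Multicut**
>
> INSTANCE: A digraph $(\bar V,\bar A)$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$.
>
> TASK: Find a smallest set of arcs meeting every $s_i$–$t_i$ path, for every $i$.

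Chuzhoy and Khanna [20] proved that, for every $\varepsilon>0$, this problem has no polynomial time $2^{\log^{1-\varepsilon}|\bar V|}$-approximation unless NP $\subseteq$ ZPP. To make the designated pairs dominate the loss, we combine many copies of the instance along a set design in the style of Nisan and Wigderson [21].

**Theorem 5.1.** *Fix $\varepsilon>0$ and $\rho\ge1$. Unless NP $\subseteq$ ZPP, no polynomial time algorithm finds a $(2^{\log^{1-\varepsilon}n},\rho)$-strategy on directed graphs, even with unit benefits, $T=\Phi_1=1$ and $\Omega_1=0$.*

*Proof.* By trying all values, assume that the optimum multicut size $m$ is known. Let $g$ be the least integer with $2^g>8\rho k^2$. Greedily choose words $c_1,\dots,c_k\in\{0,1\}^d$ at pairwise distance at least $g$, with $g\le d=O(g)$. Put $S_i=\{(a,c_i(a)):a\in[d]\}$, a subset of $U=[d]\times\{0,1\}$. Then $|S_i\cap S_j|\le d-g$ for $i\ne j$.

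Set $Q=2\cdot4^d|\bar A|^2$ and $\Omega_0=4^dm$. Build the following graph of polynomial size.

- For each $x\in\{0,1\}^U$, create a copy of the line digraph of $(\bar V,\bar A)$.
- For each $i$, create a group of $Q$ sources for every assignment to $U\setminus S_i$, and a group of $Q$ sinks for every assignment to $S_i$.
- In copy $x$, add arcs from the source group $(i,x|_{U\setminus S_i})$ to the arcs leaving $s_i$. Add arcs from the arcs entering $t_i$ to the sink group $(i,x|_{S_i})$.

Vaccinate an optimal multicut in every copy. A source of type $i$ then reaches no sink of type $i$, and at most $2^{d-g}$ sink groups of each other type. Any other vertex reaches at most $k$ sink groups. Thus
$$\mathrm{val}_1\le1+4^d|\bar A|+Qk2^{d-g}\le2Qk2^{d-g}.$$

Let $D$ be an $(\alpha,\rho)$-strategy with $\alpha=2^{\log^{1-\varepsilon}n}$. For large instances $\alpha\le|\bar A|$, so $|D|\le Q/2$. At least half of the copies contain at most $2\alpha m$ vertices of $D$.

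Suppose that $D$ is a multicut in none of these copies. Then some pair $i$ stays connected in at least $4^d/(2k)$ copies. One source group feeds at least $2^d/(2k)$ of them, and these lead to distinct sink groups. Attacking a non-vaccinated source in this group infects at least $Q2^d/(4k)>\rho\cdot\mathrm{val}_1$ vertices, a contradiction.

Some copy therefore yields a $2\alpha$-approximate multicut. For large instances, $2\alpha\le2^{\log^{1-\varepsilon/2}|\bar V|}$. ∎

## 6 Tractability above the threshold

We return to undirected graphs and prove Theorem 1.1(1). The defender will fix a fractional plan in advance and react to the attacks only $O(\log n)$ times. To show that this loses little, we compare her with an optimal defender facing *independent* random attacks.

We may assume $\Omega_t\le n$. We may also assume $\Phi_t=1$, by splitting each attack into several rounds with zero defense budget between them. Let $\delta=\Theta(\varepsilon)$ be small enough, with $1/\delta\ge50$ an integer.

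We work with a guess $L>0$ for $\mathrm{val}_1$, and cap all benefits at $2L$. This does not increase the value. A play with capped loss below $2L$ has the same loss under the original benefits.

### 6.1 The relaxation

Let $h=\lfloor\log_2n\rfloor+1$ and $R_s=\min\{n,\sum_{t\ge s}\Omega_t\}$. *Epoch* $j\in\{0,\dots,h\}$ is the interval of rounds $s$ with $\lfloor2^{j-1}\rfloor\le R_s<2^j$. The epochs occur in decreasing order of $j$. Removing a vertex in reaction to epoch $j\ge1$ is given the price
$$\lambda_j=\frac{\delta^2L}{h^22^j}.$$

A *plan* is a tuple $z=(z_0,\dots,z_{T-1})$ of non-negative vectors on $V$ with $z_t(V)\le\Omega_t/\delta$. Write $z_{<s}=\sum_{t<s}z_t$ and $\bar z=\sum_tz_t$. A sequence of attacks is viewed as a subset of $[T]\times V$ with at most one pair per round. For any $A\subseteq[T]\times V$, define
$$
\begin{aligned}
f(z,A)=\min\ \ &\sum_vb_vy_v+\sum_{j\ge1}\lambda_j\,x^j(V)\\
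\text{s.t. }\ &\beta^j_u\ge1-z_{<s}(u)&&\text{for }(s,u)\in A\text{ with }s\text{ in epoch }j,\\
&\beta^j_v\ge\beta^j_u-\bar z(v)-x^j_v&&\text{for all }j\text{ and all adjacent }u,v,\\
&y\ge\beta^j\ge0,\quad x^j\ge0&&\text{for all }j,\\
&x^0=0.
\end{aligned}
$$
Here $\beta^j$ is the fractional infection caused by epoch $j$, and $x^j$ is the reaction to it. An optimal solution is *canonical* if it minimizes $\sum_{j,v}\beta^j_v$ among the optimal solutions.

**Lemma 6.1.**

1. *The function $f$ takes values in $[0,2nL]$. It is convex in $z$ and $2nL$-Lipschitz for the $\ell_1$ norm.*
2. *It is nondecreasing and submodular in $A$.*
3. *If $A\subseteq A'$, their canonical solutions satisfy $\beta\le\beta'$.*

*Proof.* Taking $\beta=y=1$ and $x=0$ gives the range. Convexity holds because $z$ appears only in the right-hand sides. For fixed $x$, the least feasible $\beta^j_v$ is a maximum of terms $(1-\text{length})_+$ over simple paths from attacked vertices to $v$. Each coordinate of $z$ contributes at most once to such a length. This gives the Lipschitz bound.

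Monotonicity is clear. Let $c(\beta)$ be the cost of the least $x,y$ compatible with $\beta$, with infinite cost if $x^0\ne0$ is required. We claim that
$$c(\beta\vee\beta')+c(\beta\wedge\beta')\le c(\beta)+c(\beta').\tag{1}$$
This is immediate for the terms $y_v=\max_j\beta^j_v$. The other terms have the form $(p-q-\bar z(v))_+$, where $p=\max_{u\sim v}\beta^j_u$ and $q=\beta^j_v$. The differences $(p\vee p')-(q\vee q')$ and $(p\wedge p')-(q\wedge q')$ lie between $p-q$ and $p'-q'$, and have the same sum as these. Moreover, the neighbor maximum for $\beta\wedge\beta'$ is at most $p\wedge p'$. Convexity and monotonicity of the positive part prove (1).

If $\beta,\beta'$ are feasible for $A,A'$, their maximum is feasible for $A\cup A'$ and their minimum for $A\cap A'$. This proves submodularity. When $A\subseteq A'$ and both solutions are optimal, (1) shows that $\beta\wedge\beta'$ is optimal for $A$. It equals $\beta$ if $\beta$ is canonical. ∎

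### 6.2 Independent attacks

The next lemma is the reason why the number of levels disappears from the guarantee.

**Lemma 6.2.** *Let $u_1,\dots,u_T$ be independent random vertices, and let $I=\{(s,u_s):s\in[T]\}$. There is a plan $z$ with*
$$\mathbb Ef(z,I)\le\frac{\mathrm{val}_1}{1-\delta}+\delta L.$$

*Proof.* Let an optimal deterministic defender play against $I$. Then $z_t(v)=\Pr[v\in D_t]/\delta$ defines a plan.

Let $X_v$ indicate that $v$ is infected at the end. For a nonempty epoch $j$, let $Y^j_v$ indicate that the defender selects $v$ after the first attack of that epoch. Then $\sum_vY^j_v\le2^j-1$. Put
$$\mathcal F_s=\sigma(u_s,\dots,u_T),\qquad M_s(v)=\mathbb E[X_v\mid\mathcal F_s].$$

Let $s$ lie in epoch $j$. The vertex $u_s$ is infected unless the defender selected it earlier. A neighbor of an infected vertex is infected unless she selects it at some time. Since $D_0,\dots,D_{s-1}$ are independent of $\mathcal F_s$, conditioning these two facts on $\mathcal F_s$ gives
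$$M_s(u_s)\ge1-\delta z_{<s}(u_s),\qquad M_s(v)\ge M_s(u)-\delta\bar z(v)-\mathbb E[Y^j_v\mid\mathcal F_s]\quad(u\sim v).$$
Hence the following solution is feasible, where $s$ ranges over epoch $j$ and empty epochs receive zeros:
$$\beta^j_v=\max_s\Big(1-\frac{1-M_s(v)}\delta\Big)_+,\qquad x^j_v=\frac1\delta\max_s\mathbb E[Y^j_v\mid\mathcal F_s],\qquad y_v=\max_j\beta^j_v.$$

The conditional expectations form martingales as $s$ *decreases*. By Doob's maximal inequality,
$$\mathbb Ey_v\le\Pr\big[\max_sM_s(v)\ge1-\delta\big]\le\frac{\mathbb EX_v}{1-\delta}.$$
Integrating the same inequality over thresholds in $[1/n,1]$ gives
$$\mathbb E\max_s\mathbb E[Y^j_v\mid\mathcal F_s]\le\frac1n+\mathbb E[Y^j_v]\ln n.$$
Thus $\mathbb E\,x^j(V)\le h2^j/\delta$, and the expected price of all reactions is at most $\delta L$. Finally, $\sum_vb_vX_v\le\mathrm{val}_1$ in every play. ∎

We now construct a plan and an independent attack together, so that the factor $e/(e-1)$ is paid only once.

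**Lemma 6.3.** *A randomized polynomial time algorithm returns a plan $z$ and a number $U$ such that $f(z,I)\le U$ for every sequence of attacks $I$. Except with exponentially small probability,*
$$(1-1/e)\,U\le\frac{\mathrm{val}_1}{1-\delta}+2\delta L.$$

*Proof.* Let $N=4nT^2/\delta$ and $\eta=\delta L/(4N)$. For $k=1,\dots,N$, we choose distributions $\mu^k_1,\dots,\mu^k_T$ on $V$. They define random sets $A_k$, starting from $A_0=\emptyset$. Step $k$ independently adds at most one pair, choosing $(t,u)$ with probability $\mu^k_t(u)/N$. Put $H_k=\min_z\mathbb Ef(z,A_k)$.

To choose $\mu^k$, draw samples of $A_{k-1}$. Let $F(z)$ and $F_{t,u}(z)$ be the sample averages of $f(z,A_{k-1})$ and $f(z,A_{k-1}\cup\{(t,u)\})$. With polynomially many samples, all these averages are within $\eta$ of their expectations for all plans simultaneously, except with exponentially small probability. This follows from Hoeffding's inequality and a union bound over a net of the plans. By Lemma 6.1(1), a net whose size has polynomial logarithm suffices.

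The function
$$\Psi(z,\mu)=\Big(1-\frac TN\Big)F(z)+\frac1N\sum_{t,u}\mu_t(u)F_{t,u}(z)$$
is convex in $z$ and affine in $\mu$. A saddle point $(z^k,\mu^k)$ is given by a linear program of polynomial size and its dual. Define
$$U_k=F(z^k)+\sum_t\Big(\max_uF_{t,u}(z^k)-F(z^k)\Big).$$
Applying monotonicity and submodularity to each sample shows that $f(z^k,I)\le U_k$ for every sequence $I$. We return the smallest $U_k$, denoted $U$, with its plan.

The saddle value is $(1-1/N)F(z^k)+U_k/N$. Therefore
$$H_k\ge(1-1/N)H_{k-1}+U/N-2\eta,$$
and so $H_N\ge(1-1/e)U-\delta L/2$.

It remains to compare $A_N$ with independent attacks. In each step, replace the Bernoulli number of added pairs by a Poisson number with the same mean $T/N$. The total variation distance is at most $N(T/N)^2$, so the expectation of $f$ changes by at most $2nLT^2/N=\delta L/2$.

After this replacement, each round $t$ independently receives a Poisson(1) number of independent draws from $\bar\mu_t=\frac1N\sum_k\mu^k_t$. By Lemma 6.1(2), the expectation of $f$ is concave in the number of draws of any one round. By Jensen's inequality, replacing each of these numbers by 1 does not decrease it.

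Thus independent attacks $u_t\sim\bar\mu_t$ satisfy $\mathbb Ef(z,I)\ge(1-1/e)U-\delta L$ for every plan $z$. Apply Lemma 6.2. ∎

### 6.3 Rounding

The plan must be rounded before the reactions are known. We do this by cutting the graph into expanders with respect to the weights $\bar z$.

A *separation* of a graph is a partition $(V^+,S,V^-)$ of its vertices, with possibly empty parts, such that no edge joins $V^+$ to $V^-$. Its *ratio* is
$$\frac{|S|}{\min\{\bar z(V^+\cup S),\ \bar z(V^-\cup S)\}},$$
taken to be infinite when the denominator vanishes. Feige, Hajiaghayi and Lee [22] find in polynomial time a separation whose ratio is within $\gamma=O(\sqrt{\log n})$ of the minimum. (They use the product of the two weights, which is equivalent up to normalization and a factor 2.) Put $\psi=\lceil4\delta^{-1}\ln(3n)\rceil$.

**Lemma 6.4.** *One can find in polynomial time a set $Z$ of at most $\gamma\psi(1+\log_2n)\bar z(V)$ vertices such that every separation of a component of $G-Z$ has ratio at least $\psi$.*

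*Proof.* While the approximation algorithm finds a separation of some component with ratio at most $\gamma\psi$, delete its set $S$, which is nonempty. Assuming $|V^+|\le|V^-|$, charge $\gamma\psi\bar z(v)$ to each $v\in V^+\cup S$. A charged vertex is deleted, or the size of its component is at least halved. So it is charged at most $1+\log_2n$ times. ∎

**Lemma 6.5.** *Suppose that $x\ge0$ and $\beta_v\ge\beta_u-\bar z(v)-x_v$ for all adjacent $u,v$. One can find in polynomial time a set $P$ with $|P|\le2\psi\,x(V)$ and the following property. If a path starts at a vertex with $\beta\ge1-\delta$ and its other vertices avoid $Z\cup P$, then $\beta\ge1-3\delta$ along the path.*

*Proof.* Fix a component $C$ of $G-Z$. Give each $v\in C$ the interval $J_v=(\beta_v,\ \beta_v+\bar z(v)+x_v]$. For a threshold $\theta$, let
$$V^+_\theta=\{v\in C:\beta_v\ge\theta\},\qquad S_\theta=\{v\in C:\theta\in J_v\},$$
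and let $V^-_\theta$ be the rest of $C$. No vertex of $V^-_\theta$ has a neighbor in $G$ with $\beta\ge\theta$. In particular, these sets form a separation.

We claim that some $\theta\in[1-3\delta,1-\delta]$ has $|S_\theta|\le2\psi\,x(C)$. Suppose not. Let $p(\theta)$ and $q(\theta)$ be the total lengths of the parts of the intervals above and below $\theta$. Lemma 6.4 gives, throughout this range,
$$\min\{p(\theta),q(\theta)\}\le\frac{|S_\theta|}\psi+x(C)\le\frac{2|S_\theta|}\psi.$$
Since $|S_\theta|\ge1$, the function $g=1+\psi\min\{p,q\}$ satisfies $1\le g\le3|S_\theta|\le3n$.

Suppose that $q\le p$ at $1-2\delta$. Then $q\le p$ on $[1-3\delta,1-2\delta]$, where $g'=\psi|S_\theta|\ge\psi g/3$ except at finitely many points. Thus $g(1-2\delta)\ge e^{\psi\delta/3}>3n$, a contradiction. If instead $p<q$, argue in the same way while moving down from $1-\delta$. This proves the claim.

There are only $O(n)$ distinct sets $S_\theta$ to try. Choose one in each component, and let $P$ be their union. After its first vertex, a path as in the statement stays in one component. By induction along the path, it stays in the set $V^+_\theta$ of that component. ∎

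### 6.4 The strategy

*Proof of Theorem 1.1(1).* Compute $z$ and $U$ by Lemma 6.3. Accept the guess $L$ if
$$U\le\frac e{e-1}(1+4\delta)L.$$
When $\mathrm{val}_1\le L$, this happens except with exponentially small probability. For an accepted guess, $U/(1-3\delta)<2L$.

The defender maintains three queues. In round $t$, she selects vertices from each of them at a rate proportional to $\Omega_t$.

1. *Likely targets.* Let $W_s=\{u:z_{<s}(u)\ge\delta\}$. These sets increase with $s$, and $|W_s|\le\delta^{-2}\sum_{t<s}\Omega_t$. She processes their vertices in order of first appearance, at rate $\delta^{-2}\Omega_t$. All of $W_s$ is then selected before attack $s$.

2. *The set $Z$.* Since $\bar z(V)\le\delta^{-1}\sum_t\Omega_t$, rate $O(\delta^{-2}\log^{5/2}n)\,\Omega_t$ empties this queue by the end.

3. *Reactions.* After the last attack of epoch $j$, she computes the canonical solution for the attacks seen so far. She applies Lemma 6.5 to $(\beta^j,x^j)$ and enqueues the resulting set $P^j$. We have $P^0=\emptyset$, and for $j\ge1$,
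$$|P^j|\le2\psi U/\lambda_j\le a2^j,\qquad\text{where }a=4\psi h^2\delta^{-2}.$$
She uses rate $4a\Omega_t$. From any round $s$ of epoch $j\ge1$ onward, at most $a2^{j+1}\le4aR_s$ vertices arrive. This does not exceed the remaining capacity, so this queue also ends empty.

The total budget factor is $\alpha=O(\delta^{-3}\log^3n)$.

Let $I$ be the complete sequence of attacks, and let $y$ belong to its canonical solution. Consider an infected vertex $v$. Take a shortest path to $v$ from the set of attacked vertices, avoiding removed vertices. Let $u$ be its first vertex, attacked in round $s$ of epoch $j$.

No other vertex of the path is attacked or removed. Every vertex of $Z\cup P^j$ has been selected by the defender, and so is attacked or removed. Hence the path avoids $Z\cup P^j$ after $u$.

Moreover, $u\notin W_s$, so the solution computed after epoch $j$ has $\beta^j_u\ge1-\delta$. Lemma 6.5 gives $\beta^j_v\ge1-3\delta$, and Lemma 6.1(3) gives $y_v\ge1-3\delta$. The loss is therefore at most
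$$\frac{f(z,I)}{1-3\delta}\le\frac U{1-3\delta}\le\frac e{e-1}\cdot\frac{1+4\delta}{1-3\delta}\,L<2L.$$
The same bound holds for the original benefits.

Finally, try $L=(1+\delta)^i/2$ for $i=0,1,\dots$, up to the first value exceeding the total benefit, and use the first accepted guess. If $\mathrm{val}_1=0$, then with high probability $L=1/2$ is accepted, and the loss is an integer below 1. Otherwise, with high probability the accepted guess satisfies $L\le(1+\delta)\mathrm{val}_1$.

In both cases, the integer part of the displayed bound lies between $\mathrm{val}_\alpha$ and $(\frac e{e-1}+\varepsilon)\mathrm{val}_1$. Comparing it with $\rho K$ decides the gap problem. ∎
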